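\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sym}{\operatorname{sym}^2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Low-lying zeros in two symplectic families]{Low-lying zeros of Rankin--Selberg and symmetric square $L$-functions: the weight aspect without GRH}
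\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the low-lying zeros of two symplectic families built from holomorphic cusp forms of level $1$ and large weight. For the Rankin--Selberg $L$-functions of pairs of distinct forms of the same weight, we prove the Katz--Sarnak prediction for the harmonically weighted $1$-level density unconditionally when $\supp(\widehat\phi)\subset(-2,2)$. For symmetric square $L$-functions we do the same in the range $(-\frac32,\frac32)$, which Iwaniec, Luo and Sarnak reached under GRH. In both families the error term saves a power of the weight, and we determine all lower-order terms, including those that appear only when the support reaches $1$. The proofs use the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak \cite{KS}, the zeros near the central point in a family of $L$-functions are distributed like the eigenvalues near $1$ in a sequence of classical compact groups. When these groups are symplectic, the Fourier transform of the limiting density jumps at $\pm1$. The jump comes from off-diagonal terms, and detecting it requires information on primes in arithmetic progressions. The classical theorems that pass this point are those of \"Ozl\"uk--Snyder \cite{OS} for real characters, Iwaniec--Luo--Sarnak \cite{ILS} for symmetric squares, and Fouvry--Iwaniec \cite{FI} for dihedral forms. All of them assume the Generalized Riemann Hypothesis (GRH).

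The even and odd orthogonal densities have a similar jump. Devin, Fiorilli and S\"odergren \cite{DFS} studied it for cusp forms of level $1$ and large weight. With Fourier support in $(-2,2)$, and assuming GRH only for Dirichlet $L$-functions, they showed that the transition at $1$ persists in the lower-order terms. They suggested that this should also happen in every symplectic family. In this paper we prove a theorem of this kind with the same support and with no unproved hypothesis, for a symplectic family of degree $4$. We also remove GRH from the density theorem of \cite{ILS} for symmetric squares, in its harmonically weighted form.

For even $k$, let $B_k$ be the set of normalized Hecke eigenforms of level $1$ and weight $k$, with Hecke eigenvalues $\lambda_f(n)$ scaled so that $|\lambda_f(p)|\le2$. The harmonic weight of $f\in B_k$ is
\begin{equation}\label{omega}
\omega_f:=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(f,f)}=\frac{2\pi^2}{(k-1)L(1,\sym f)}.
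\end{equation}
One has $k^{-1-\eps}\ll\omega_f\ll k^{-1+\eps}$ and $\sum_{f\in B_k}\omega_f=1+O(2^{-k})$; see \cite{HL} and \cite[Section 1]{DFS}. We fix a smooth function $h\ge0$ with compact support in $\R_{>0}$ and $\int h=1$, and we write
\[
\av{a_k}=\av{a_k}_h:=\frac2K\sum_{k\equiv0\bmod2}h\Big(\frac{k-1}K\Big)a_k,\qquad X:=K^2 .
\]
For $k\asymp K$ and $f,g\in B_k$, both $L(s,\sym f)$ and $L(s,f\times g)$ have analytic conductor $\asymp X$. Let $\phi$ be an even Schwartz function whose Fourier transform $\widehat\phi(u)=\int\phi(x)e(-ux)\,dx$ has compact support. For an $L$-function $L(s,\pi)$ with non-trivial zeros $\frac12+i\gamma_\pi$, where $\gamma_\pi$ may be complex, put
\[
D(\pi;\phi):=\sum_{\gamma_\pi}\phi\Big(\gamma_\pi\frac{\log X}{2\pi}\Big).
\]
Our two $1$-level densities are
\[
\mathscr D_1(\phi;K):=\frac1{\Omega_1}\Big\langle\sum_{f\in B_k}\omega_fD(\sym f;\phi)\Big\rangle,\qquad
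\mathscr D_2(\phi;K):=\frac1{\Omega_2}\Big\langle\sum_{\substack{f,g\in B_k\\ f\ne g}}\omega_f\omega_gD(f\times g;\phi)\Big\rangle,
\]
where $\Omega_j=1+O(K^{-1+\eps})$ is the total mass of the weights. In both cases the predicted limit is $\int\widehat\phi\cdot\widehat W(Sp)$, where
\[
\widehat W(Sp)=\delta_0-\tfrac12\mathbf 1_{[-1,1]};
\]
see \cite{ILS} and \cite{DM}. Here is our main result.

\begin{theorem}\label{thm RS}
Let $\phi$ be an even Schwartz function with $\supp(\widehat\phi)\subset(-2,2)$. Then, unconditionally and for every $N\ge1$,
\[
\mathscr D_2(\phi;K)=\int_\R\widehat\phi\cdot\widehat W(Sp)+\sum_{1\le n\le N}\frac{R_{2,n}\widehat\phi^{(n-1)}(0)+S_{2,n}\widehat\phi^{(n-1)}(1)}{(\log K)^n}+O_{\phi,h,N}\Big(\frac1{(\log K)^{N+1}}\Big),
\]
where the constants $R_{2,n}$ and $S_{2,n}$ depend only on $n$ and $h$.
\end{theorem}

The closest earlier work is that of Shashkov \cite{Sh}, who assumes GRH and uses neither harmonic weights nor an average over $k$. He reaches the support $(-1,1)$ for two large weights with bounded difference. In the level aspect he reaches $(-\frac54,\frac54)$ for distinct weights and $(-\frac{29}{28},\frac{29}{28})$ for equal weights, the loss being caused by the poles of $L(s,f\times f)$.

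\begin{theorem}\label{thm sym}
Let $\phi$ be an even Schwartz function with $\supp(\widehat\phi)\subset(-\frac32,\frac32)$. Then, unconditionally and for every $N\ge1$,
\[
\mathscr D_1(\phi;K)=\int_\R\widehat\phi\cdot\widehat W(Sp)+\sum_{1\le n\le N}\frac{R_{1,n}\widehat\phi^{(n-1)}(0)+S_{1,n}\widehat\phi^{(n-1)}(1)}{(\log K)^n}+O_{\phi,h,N}\Big(\frac1{(\log K)^{N+1}}\Big),
\]
where the constants $R_{1,n}$ and $S_{1,n}$ depend only on $n$ and $h$.
\end{theorem}

This is the whole range in which \cite[Theorem 1.5]{ILS} gives the leading term under GRH. (There GRH also serves to remove the harmonic weights, which we keep.) Both theorems follow from Theorem \ref{thm final}, which has a power-saving error term.

\begin{remark}
The constants $S_{j,n}$ are given in \eqref{S}. For example,
\[
S_{2,1}=\log(16\pi^2)-\int_0^\infty h\cdot\log-\sum_p\frac{\log p}{p(p-1)}.
\]
\end{remark}

\begin{remark}
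Assume the Riemann Hypothesis for the functions $L(s,f\times g)$. They vanish to even order at $\frac12$. As $\phi(x)$ approaches $(\frac{\sin2\pi x}{2\pi x})^2$, the main term of Theorem \ref{thm RS} approaches $\frac18$. Hence $L(\frac12,f\times g)\ne0$ for a weighted proportion at least $\frac{15}{16}-o(1)$ of the pairs.
\end{remark}

Besides classical tools, we use one recent result, which is the main theorem of the preprint \cite{Q1} (see also \cite{Q2,Liu}):
\begin{equation}\label{QRH}
\text{\emph{No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re(s)>\tfrac78$.}}
\end{equation}
It is needed only in Lemmas \ref{lem primes} and \ref{lem transition}, and any fixed number smaller than $1$ could replace $\frac78$.

The proof of Theorem \ref{thm RS} has three main steps. First, two applications of the Petersson formula give a sum over pairs of moduli $c,c'$. We show that for $p\le K^{4-\eps}$ the average over $k$ removes all terms with $c\ne c'$. Second, we expand $S(p,1;c)^2$ in Dirichlet characters, and for each primitive character we evaluate the Dirichlet series over $c$ exactly. The cancellation in this series is just enough for Vaughan's mean value theorem to handle the large conductors, and \eqref{QRH} handles the small ones. Third, the principal character gives the transition term, together with a much larger term that reflects the poles of $L(s,f\times f)$. To cancel the latter we compute the mean of $1/L(1,\sym f)$ with a square-root error term. Theorem \ref{thm sym} needs only the analogue of the second step.

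The expansion of $S(p^2,1;c)e(2p/c)$ in characters goes back to \cite{ILS}, and Young \cite{Yo} studied its coefficients in his work on the large sieve for symmetric squares. Mean value and zero-density estimates were used in place of GRH in \cite{DFS2,CDFMS}, for orthogonal families of mixed sign, where there is no transition. Supports larger than $(-2,2)$ are known in families with an average over the modulus or level \cite{DPR,BCL,CLM}. Our method does not go past $2$. Nor does it make the theorem of \cite{DFS} itself unconditional in its full range.

The paper is organized as follows. Sections \ref{sec explicit} and \ref{sec petersson} reduce the densities to sums of Kloosterman sums. In Section \ref{sec characters} we pass to Dirichlet characters, and in Section \ref{sec nonprincipal} we bound the contribution of the non-principal ones. Section \ref{sec diagonal} deals with the pairs $f=g$. In Section \ref{sec transition} we evaluate the transition term and complete the proofs.

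\section{Explicit formula}\label{sec explicit}

Throughout, $K$ is large, and the index $j=1,2$ refers to the density $\mathscr D_j$. We assume that $\supp(\widehat\phi)\subset[-\sigma,\sigma]$, where
\[
1\le\sigma<\sigma_j,\qquad\sigma_1:=\tfrac32,\quad\sigma_2:=2.
\]
The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps,\sigma,\phi$ and $h$. A quantity is negligible if it is $O_A(K^{-A})$ for every $A$. The letters $p,\ell$ denote primes, $\tau$ is the divisor function, and $\M h(s):=\int_0^\infty h(u)u^{s-1}du$. This Mellin transform is entire and decays rapidly in vertical strips. By Poisson summation, $\av1_h-\int h$ is negligible.

Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(\frac s2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$, and put
\[
G_1(s):=\Gamma_\R(s+1),\qquad G_2(s):=\Gamma_{\mathbb C}(s).
\]
Let $\pi=\sym f$ if $j=1$, and $\pi=f\times g$ with $f\neq g$ if $j=2$. By theorems of Shimura and of Rankin and Selberg, $G_j(s)\Gamma_{\mathbb C}(s+k-1)L(s,\pi)$ is entire and invariant under $s\mapsto1-s$. Write $-\frac{L'}L(s,\pi)=\sum_n\Lambda(n)a_\pi(n)n^{-s}$. With the convention $\lambda_f(p^{-1})=0$,
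\begin{equation}\label{coeffs}
\begin{split}
a_{\sym f}(p^\nu)&=1+\lambda_f(p^{2\nu})-\lambda_f(p^{2\nu-2}),\\
a_{f\times g}(p^\nu)&=\big(\lambda_f(p^\nu)-\lambda_f(p^{\nu-2})\big)\big(\lambda_g(p^\nu)-\lambda_g(p^{\nu-2})\big).
\end{split}
\end{equation}
These numbers are bounded, by Deligne's theorem.

\begin{lemma}\label{lem explicit}
For $k\asymp K$ we have
\begin{multline*}
D(\pi;\phi)=\frac{2\widehat\phi(0)}{\log X}\log\frac{k-1}{2\pi}+\frac2{\log X}\int_\R\frac{G_j'}{G_j}\Big(\frac12+\frac{2\pi it}{\log X}\Big)\phi(t)\,dt\\
-2\sum_{p,\nu}\frac{a_\pi(p^\nu)}{p^{\nu/2}}\widehat\phi\Big(\frac{\nu\log p}{\log X}\Big)\frac{\log p}{\log X}+O(K^{-1}).
\end{multline*}
\end{lemma}

\begin{proof}
Apply the explicit formula \cite[Theorem 5.12]{IK}, and use Stirling's formula in the form $\frac{\Gamma_{\mathbb C}'}{\Gamma_{\mathbb C}}(k-\frac12+it)=\log\frac{k-1}{2\pi}+O(\frac{1+|t|}k)$.
\end{proof}

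For a function $a$ on the primes we abbreviate
\[
\PP[a]:=2\sum_p\frac{a(p)}{\sqrt p}\widehat\phi\Big(\frac{\log p}{\log X}\Big)\frac{\log p}{\log X}.
\]
The gamma factors and the higher prime powers will contribute
\begin{multline}\label{Aj}
\mathcal A_j:=\widehat\phi(0)\Big(1+\frac{\int_0^\infty h\cdot\log-\log2\pi}{\log K}\Big)+\frac2{\log X}\int_\R\frac{G_j'}{G_j}\Big(\frac12+\frac{2\pi it}{\log X}\Big)\phi(t)\,dt\\
-2\sum_p\sum_{\nu\in I_j}\frac1{p^{\nu/2}}\widehat\phi\Big(\frac{\nu\log p}{\log X}\Big)\frac{\log p}{\log X},
\end{multline}
where $I_1=\{2,3,4,\dots\}$ and $I_2=\{2\}$.

\section{The Petersson trace formula on average over the weight}\label{sec petersson}

The Petersson formula \cite[Proposition 14.5]{IK} states that
\[
\Delta_k(m,n):=\sum_{f\in B_k}\omega_f\lambda_f(m)\lambda_f(n)=\delta(m,n)+2\pi i^k\sum_{c\ge1}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]
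We use it together with Weil's bound $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$. Put $h_K(y):=h(y/K)$. Since $h_K$ vanishes near $0$, for every integer $r\ge0$ we have
\begin{equation}\label{moments}
\int_\R t^r\,\widehat{h_K}(t)\,dt=0,\qquad\int_\R|t^r\,\widehat{h_K}(t)|\,dt\ll_rK^{-r}.
\end{equation}
For $v>0$ define
\[
W(v):=\int_0^\infty h(u)e^{iu^2v}du,\qquad V(v):=\int_0^{1/v}\frac{h(u)\,du}{\sqrt{1-u^2v^2}}.
\]
Then $W(v)\ll_A(1+v)^{-A}$, while $V$ is bounded and vanishes for large $v$. By Mellin inversion, for any $\alpha>0$,
\begin{equation}\label{mellin}
\begin{split}
W(v)&=\frac1{2\pi i}\int_{(\alpha)}\Gamma(s)e^{\pi is/2}\M h(1-2s)v^{-s}ds,\\
V(v)&=\frac1{2\pi i}\int_{(\alpha)}\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)}\M h(1-2s)v^{-2s}ds.
\end{split}
\end{equation}

The first lemma is a form of \cite[Corollary 8.2]{ILS}. It does not use the normalization $\int h=1$.

\begin{lemma}\label{lem one}
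For $m,n\ge1$,
\begin{multline*}
\av{\Delta_k(m,n)-\delta(m,n)}=-\frac{\sqrt2}{(mn)^{1/4}}\sum_{c\ge1}\frac{S(m,n;c)}{\sqrt c}\,\Im\bigg(e^{-\frac{\pi i}4}e\Big(\frac{2\sqrt{mn}}c\Big)W\Big(\frac{Xc}{8\pi\sqrt{mn}}\Big)\bigg)\\+O\big((mn)^{\frac12+\eps}K^{-5}\big).
\end{multline*}
\end{lemma}

\begin{proof}
Taking the odd part of $\sum_{\nu\in\Z}i^\nu J_\nu(x)e(\nu t)=e^{ix\cos2\pi t}$ gives
\[
\av{i^kJ_{k-1}(x)}=-\frac2K\int_\R\widehat{h_K}(t)\sin(x\cos2\pi t)\,dt.
\]
By \eqref{moments}, replacing $\cos2\pi t$ with $1-2\pi^2t^2$ costs $O(xK^{-5})$. Moreover,
\[
\int_\R\widehat{h_K}(t)e^{\mp2\pi^2ixt^2}dt=\frac{e^{\mp\pi i/4}}{\sqrt{2\pi x}}\int_\R h_K(y)e^{\pm iy^2/2x}dy.
\]
Hence $\av{i^kJ_{k-1}(x)}=-\sqrt{2/(\pi x)}\,\Im\big(e^{i(x-\pi/4)}W(X/2x)\big)+O(xK^{-5})$. We insert this in the Petersson formula and sum the errors with Weil's bound.
\end{proof}

The next lemma is the source of the range $(-2,2)$ in Theorem \ref{thm RS}.

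\begin{lemma}\label{lem two}
Fix $\eta>0$. For $1<n\le K^{4-\eta}$,
\[
\av{\Delta_k(n,1)^2}=\frac1{\sqrt n}\sum_{c\ge1}\frac{S(n,1;c)^2}cV\Big(\frac{Kc}{4\pi\sqrt n}\Big)+O_\eta\Big(\frac{\sqrt n}{K^4}\Big).
\]
In particular, $\av{\Delta_k(n,1)^2}\ll K^{-1+\eps}$.
\end{lemma}

\begin{proof}
Since $|J_{k-1}(x)|\le(\frac{ex}{2(k-1)})^{k-1}$, we may restrict the Petersson formula to $c\ll\sqrt n/K$ with a negligible error. If the implied constant is large enough, then the factor $V$ vanishes outside this range. We square the formula and write $x=4\pi\sqrt n/c$ and $y=4\pi\sqrt n/c'$. Neumann's addition theorem
\[
\sum_{\nu\in\Z}J_\nu(x)J_\nu(y)e(\nu t)=J_0\big(\sqrt{x^2+y^2-2xy\cos2\pi t}\big)
\]
gives, on taking the odd part,
\[
\av{J_{k-1}(x)J_{k-1}(y)}=\frac1K\int_\R\widehat{h_K}(t)\big(\Phi_-(t)-\Phi_+(t)\big)dt,\quad
\Phi_\mp(t):=J_0\Big(\sqrt{(x\mp y)^2\pm4xy\sin^2\pi t}\Big).
\]
The functions $\Phi_\mp$ are entire, and bounded by $1$ on $\R$.

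Put $\rho=(4\pi\sqrt n)^{-1/2}$, and suppose that $c\mp c'\ne0$. Then $|x\mp y|/(xy)\ge\rho^2$. We have $|J_0(z)|\le e^{|\Im z|}$, and $|\Im\sqrt{a^2+z}|\le|z|/a$ for $a>0$. It follows that $\Phi_\mp(t)\ll1$ in the complex disc $|t|\le\rho$. By Cauchy's inequalities, $\Phi_\mp(t)$ differs from its Taylor polynomial of degree $r-1$ by $O_r((|t|/\rho)^r)$, for all real $t$. Thus \eqref{moments} gives
\[
\int_\R\widehat{h_K}(t)\Phi_\mp(t)\,dt\ll_r(K\rho)^{-r}\ll_r K^{-r\eta/4},
\]
which is negligible.

What remains is the term $\Phi_-$ with $c=c'$. Here $\Phi_-(t)=J_0(2x\sin\pi t)=J_0(2\pi xt)+O(x|t|^3)$. As $J_0(2\pi xt)=\frac1\pi\int_{-x}^xe(ut)(x^2-u^2)^{-1/2}du$, we obtain
\[
\frac1K\int_\R\widehat{h_K}(t)\Phi_-(t)\,dt=\frac{V(K/x)}{\pi x}+O(xK^{-4}).
\]
We multiply by $4\pi^2S(n,1;c)^2/c^2$ and sum over $c$. Weil's bound then gives both assertions.
\end{proof}

We can now discard the higher prime powers. Set
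\[
E_1(p):=\av{\Delta_k(p^2,1)},\qquad E_2(p):=\av{\Delta_k(p,1)^2},\qquad E_0(p):=\Big\langle\sum_{f\in B_k}\omega_f^2\lambda_f(p)^2\Big\rangle.
\]

\begin{lemma}\label{lem reduction}
We have
\begin{align*}
\Omega_1\mathscr D_1(\phi;K)&=\mathcal A_1-\PP[E_1]+O(K^{-\frac12+\eps}),\\
\Omega_2\mathscr D_2(\phi;K)&=\mathcal A_2-\PP[E_2]+\PP[E_0]+O(K^{-\frac12+\eps}).
\end{align*}
\end{lemma}

\begin{proof}
We average Lemma \ref{lem explicit} and use \eqref{coeffs}. Only the terms with $\nu\ge2$ need comment.

Let $j=1$. Lemma \ref{lem one} gives $\av{\Delta_k(n^2,1)}\ll\sqrt n\,K^{-2+\eps}$ for $1<n\le K^4$. So for $\nu\ge2$ the average of $a_{\sym f}(p^\nu)$ is $1+O(p^{\nu/2}K^{-2+\eps})$. The errors add up to $O(K^{\sigma-2+\eps})$.

Let $j=2$. We have
\[
\sum_{f\ne g}\omega_f\omega_ga_{f\times g}(p^\nu)=\big(\Delta_k(p^\nu,1)-\Delta_k(p^{\nu-2},1)\big)^2+O(K^{-1+\eps}).
\]
By Lemma \ref{lem two} and the Cauchy--Schwarz inequality, the average of this is $1+O(K^{-1/2+\eps})$ for $\nu=2$, and $O(K^{-1+\eps})$ for $\nu\ge3$.
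\end{proof}

\section{Kloosterman sums and Dirichlet characters}\label{sec characters}

For $a\in\Z$ define
\[
F_{1,c}(a):=\frac{S(a,a;c)}{\sqrt c}e\Big(\frac{2a}c\Big)=\frac1{\sqrt c}\sideset{}{^*}\sum_{x\bmod c}e\Big(\frac{a(x+1)^2\bar x}c\Big),\qquad F_{2,c}(a):=\frac{S(a,1;c)^2}c.
\]
For $(c_1,c_2)=1$, the Chinese remainder theorem gives
\begin{equation}\label{crt}
F_{j,c_1c_2}(a)=F_{j,c_1}(a\bar c_2^{\,j})F_{j,c_2}(a\bar c_1^{\,j}).
\end{equation}
From now on $\chi$ is a primitive character of conductor $q\geq1$, and $\chi_0$ is the one with $q=1$. For $q\mid c$ put
\[
\widehat F_{j,c}(\chi):=\frac1{\varphi(c)}\sideset{}{^*}\sum_{a\bmod c}F_{j,c}(a)\bar\chi(a),\qquad Z_j(s,\chi):=\sum_{c\equiv0\bmod q}\frac{\widehat F_{j,c}(\chi)}{c^{js}}.
\]
For $(a,c)=1$ we then have $F_{j,c}(a)=\sum_{q\mid c}\sum^*_{\chi\bmod q}\widehat F_{j,c}(\chi)\chi(a)$. For any character $\psi$ modulo $q$ we write $\g(\psi,r):=\sum_{u\bmod q}\psi(u)e(ur/q)$ and $\g(\psi):=\g(\psi,1)$. We also need the products
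\begin{align*}
A_1(s,\chi)&:=\prod_\ell\Big(1+\frac{\bar\chi(\ell)(1-\bar\chi^2(\ell)\ell^{-2s})}{\ell^{1/2+s}(\ell-1)}\Big),&
A_2(s,\chi)&:=\prod_\ell\Big(1-\frac{\bar\chi^2(\ell)(1-\bar\chi^2(\ell)\ell^{-2s})}{\ell^{1+2s}(\ell-1)}\Big).
\end{align*}
They converge absolutely for $\Re(s)>-\frac16$, and they are uniformly bounded for $\Re(s)\ge-\frac17$.

\begin{lemma}\label{lem Z}
There is a number $\kappa_j(\chi)$ of modulus $1$, with $\kappa_j(\chi_0)=1$, such that for $\Re(s)>\frac12$
\begin{equation}\label{Z}
Z_j(s,\chi)=\frac{\kappa_j(\chi)A_j(s,\chi)}{q^{js}\varphi(q)}\sum_{r\ge1}\frac{\g(\chi^2,r)}{r^{2s}}.
\end{equation}
If $q>1$, then $Z_j(s,\chi)$ is holomorphic for $\Re(s)>0$, and
\begin{equation}\label{Zbound}
Z_j(s,\chi)\ll|s|q^\eps\quad(\Re(s)\ge\eps),\qquad Z_j(s,\chi)\ll q^{-\frac12-j\Re(s)+\eps}\quad(\Re(s)\ge\tfrac12+\eps).
\end{equation}
\end{lemma}

\begin{proof}
Let $T_c(y):=\sum^*_{a\bmod c}\bar\chi(a)e(ay/c)$. We have
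\[
S(a,1;c)^2=\sideset{}{^*}\sum_{u,x\bmod c}e\Big(\frac{(au+\bar u\bar x)(x+1)}c\Big).
\]
Summing over $a$, and then over $u$ when $j=2$, gives
\begin{equation}\label{Fhat}
\widehat F_{1,c}(\chi)=\frac1{\sqrt c\,\varphi(c)}\sideset{}{^*}\sum_{x\bmod c}\bar\chi(x)T_c\big((x+1)^2\big),\qquad
\widehat F_{2,c}(\chi)=\frac1{c\,\varphi(c)}\sideset{}{^*}\sum_{x\bmod c}\bar\chi(x)T_c(x+1)^2.
\end{equation}
Write $c=qbd$ with $b\mid q^\infty$ and $(d,q)=1$. By \eqref{crt},
\[
\widehat F_{j,c}(\chi)=\widehat F_{j,qb}(\chi)\,\bar\chi(d)^j\,\widehat F_{j,d}(\chi_0),
\]
and the last factor is multiplicative in $d$.

For $\chi_0$, the sum $T_{\ell^n}(y)$ is the Ramanujan sum $\ell^n\mathbf 1_{\ell^n\mid y}-\ell^{n-1}\mathbf 1_{\ell^{n-1}\mid y}$. Counting the values of $x$ in \eqref{Fhat}, we find
\begin{equation}\label{unram}
\widehat F_{1,\ell^n}(\chi_0)=\begin{cases}\frac1{\sqrt\ell(\ell-1)}&n=1,\\1&n\text{ even},\\0&n\ge3\text{ odd},\end{cases}\qquad
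\widehat F_{2,\ell^n}(\chi_0)=\begin{cases}1-\frac1{\ell(\ell-1)}&n=1,\\1&n\ne1.\end{cases}
\end{equation}
Hence the sum over $d$ equals $L(2s,\bar\chi^2)A_j(s,\chi)$, where $\bar\chi^2$ is taken modulo $q$.

Next, $T_{qb}(y)$ equals $b\chi(y/b)\g(\bar\chi)$ if $b\mid y$, and is zero otherwise. For $j=1$, a term of \eqref{Fhat} can be non-zero only if $(x+1)^2/b$ is an integer prime to $q$. So $b=r^2$ and $x=ru-1$, with $u$ modulo $qr$. For $j=2$ we put $b=r$ and $x=ru-1$, with $u$ modulo $q$. In both cases $b^j=r^2$ and
\[
\widehat F_{j,qb}(\chi)=\frac{\g(\bar\chi)^j}{q^{j/2}\varphi(q)}\sum_{u\bmod q}\chi^2(u)\bar\chi(ru-1).
\]
Since $\chi$ is primitive, $\bar\chi(y)=\g(\chi,y)/\g(\chi)$ for all $y$. The sum over $u$ is therefore
\[
\frac1{\g(\chi)}\sum_{a\bmod q}\chi(a)e\Big(-\frac aq\Big)\g(\chi^2,ar)=\chi(-1)\frac{\g(\bar\chi)}{\g(\chi)}\g(\chi^2,r).
\]
We conclude that
\begin{equation}\label{ram}
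\widehat F_{j,qb}(\chi)=\kappa_j(\chi)\frac{\g(\chi^2,r)}{\varphi(q)},\qquad\kappa_j(\chi):=\frac{\chi(-1)\g(\bar\chi)^{j+1}}{q^{j/2}\g(\chi)}.
\end{equation}
As $\g(\chi^2,rd)=\bar\chi^2(d)\g(\chi^2,r)$ for $(d,q)=1$, the sum over $r\mid q^\infty$ combines with $L(2s,\bar\chi^2)$ to give \eqref{Z}.

Let $q>1$. Summing geometric series gives $\sum_{r\le R}\g(\chi^2,r)\ll q\log q$, uniformly in $R$. The continuation and the first bound in \eqref{Zbound} follow by partial summation. Further, $|\g(\chi^2,r)|$ depends only on $(r,q)$, and $\sum_{r\bmod q}|\g(\chi^2,r)|^2=q\varphi(q)$. Hence $|\g(\chi^2,r)|^2\le q\,(r,q)$, which gives the second bound.
\end{proof}

For $y>0$ define
\begin{equation}\label{m}
m_j(y,\chi):=\frac1{2\pi i}\int_{(3)}Z_j(s,\chi)H_j(s,\chi)\M h(1-2s)y^sds,
\end{equation}
where
\[
H_1(s,\chi):=-\sqrt2(8\pi)^s\Gamma(s)\frac{e^{\frac{\pi i}4(2s-1)}-\chi(-1)e^{-\frac{\pi i}4(2s-1)}}{2i},\qquad H_2(s,\chi):=\frac{\sqrt\pi(4\pi)^{2s}\Gamma(s)}{\Gamma(s+\frac12)}.
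\]

\begin{lemma}\label{lem decomposition}
With $\chi$ running over all primitive characters, we have
\[
\PP[E_j]=\sum_\chi\PP\Big[\frac{\chi(p)}{\sqrt p}m_j\Big(\frac pX,\chi\Big)\Big]+O\big(K^{-\frac12+\eps}+K^{2\sigma-4}\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem one} if $j=1$, and Lemma \ref{lem two} if $j=2$. The error terms contribute $O(K^{3\sigma-5+\eps})$ and $O(K^{2\sigma-4})$ respectively.

For $p\nmid c$ we have $S(p^2,1;c)=S(p,p;c)$, so the summands involve $F_{j,c}(p)$ and $\overline{F_{1,c}(p)}=F_{1,c}(-p)$. We replace these by their expansions in characters. We may make the same replacement when $p\mid c$. Indeed, both expressions are $O(c^2)$, while the factor $W$ is $O_A((Xc/p)^{-A})$ and the factor $V$ is zero. Finally we insert \eqref{mellin} and sum over $c$.
\end{proof}

\section{$1$-level density: The non-principal characters}\label{sec nonprincipal}

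Let $\theta(x,\chi):=\sum_{p\le x}\chi(p)\log p$, and put
\[
\Sigma(P,Q):=\sum_{1<q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}\max_{x\le P}|\theta(x,\chi)|.
\]

\begin{lemma}\label{lem primes}
If $Q\le P^{1/6}$, then $\Sigma(P,Q)\ll P^{47/48+\eps}$. If $Q>P^{1/6}$, then
\[
\Sigma(P,Q)\ll(PQ)^\eps\big(P^{5/6}Q+P^{1/2}Q^2\big).
\]
\end{lemma}

\begin{proof}
Vaughan's theorem \cite[Chapter 28]{Da} gives $\Sigma(P,Q)\ll(P+P^{5/6}Q+P^{1/2}Q^2)(\log PQ)^4$. This proves the second assertion.

Let $Q\le P^{1/6}$. By \eqref{QRH} and the functional equation, all non-trivial zeros $\beta+i\gamma$ of $L(s,\chi)$ have $\frac18\le\beta\le\frac78$. The explicit formula \cite[Chapter 19]{Da} thus yields
\[
\max_{x\le P}|\theta(x,\chi)|\ll\sqrt P+\sum_{|\gamma|\le P}\frac{P^\beta}{1+|\gamma|}.
\]
The first term and the zeros with $\beta\le\frac35$ contribute $O(Q^2P^{3/5+\eps})=O(P^{14/15+\eps})$ to $\Sigma(P,Q)$. For the other zeros we use Montgomery's theorem \cite[Theorem 12.2]{Mo}. It states that the primitive $L$-functions of conductor at most $Q$ have in total $O((Q^2T)^{\frac52(1-\alpha)}(\log QT)^{14})$ zeros with $\beta\ge\alpha$ and $|\gamma|\le T$. For $\alpha\ge\frac35$ the exponent of $T$ is at most $1$. These zeros therefore contribute
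\[
\ll P^\eps\max_{\frac35\le\alpha\le\frac78}P^\alpha Q^{5(1-\alpha)}\le P^\eps\max_{\alpha\le\frac78}P^{1-\frac{1-\alpha}6}=P^{\frac{47}{48}+\eps}.\qedhere
\]
\end{proof}

Our final error terms will be
\[
\mathcal E_1:=K^{-\frac1{24}+\eps}+K^{\frac{2\sigma-3}3+\eps},\qquad\mathcal E_2:=K^{-\frac1{24}+\eps}+K^{\frac{\sigma-2}3+\eps}.
\]

\begin{proposition}\label{prop nonprincipal}
The characters $\chi\ne\chi_0$ contribute $O(\mathcal E_j)$ to the sum in Lemma \ref{lem decomposition}.
\end{proposition}

\begin{proof}
The functions $H_j$ grow at most polynomially on vertical lines. We move the contour in \eqref{m} and use \eqref{Zbound}. For every fixed $\alpha>\frac12$ this gives
\begin{equation}\label{mbound}
|m_j(y,\chi)|+|y\,m_j'(y,\chi)|\ll_\alpha\min\Big((qy)^\eps,\ q^{-\frac12+\eps}\Big(\frac y{q^j}\Big)^\alpha\Big).
\end{equation}
We split the sum into ranges $P/2<p\le P$ and $Q/2<q\le Q$, where $P\le X^\sigma$, and we put $Y:=P/X$. Taking $\alpha$ large shows that the ranges with $Q^j>K^\eps Y$ are negligible in total. So we may assume that $Q^j\le K^\eps Y$, and in particular that $P\ge K^{2-\eps}$. By partial summation and \eqref{mbound} with $\alpha=\frac12+\eps$, such a range contributes
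\[
\ll K^\eps\min\big(1,Y^{\frac12}Q^{-\frac{j+1}2}\big)\frac{\Sigma(P,Q)}P.
\]
If $Q\le P^{1/6}$, this is $O(K^{-1/24+\eps})$ by Lemma \ref{lem primes}.

Let $Q>P^{1/6}$. Since $\min(1,z)\le z^{2/(j+1)}$, the minimum is at most $Y^{1/(j+1)}Q^{-1}$. Lemma \ref{lem primes} now gives the bound
\[
K^\eps\big(P^{-\frac16}Y^{\frac1{j+1}}+P^{-\frac12}Y^{\frac12}Q^{\frac{3-j}2}\big)\ll K^\eps\big(P^{-\frac16}Y^{\frac1{j+1}}+P^{-\frac12}Y^{\frac3{2j}}\big).
\]
For $j=1$ this is $K^\eps(P^{1/3}K^{-1}+PK^{-3})$. For $j=2$ it is $K^\eps(P^{1/6}K^{-2/3}+P^{1/4}K^{-3/2})$. As $P\le K^{2\sigma}$, both are $O(\mathcal E_j)$.
\end{proof}

\section{The pairs $f=g$}\label{sec diagonal}

This section is needed only for Theorem \ref{thm RS}. Put
\[
\varpi_K:=\frac{2\pi^2\M h(0)}{\zeta(3)K}.
\]
Our aim is to show that $E_0(p)$ may be replaced by this constant in Lemma \ref{lem reduction}. Let $\F$ be the union of the sets $B_k$ with $\frac{k-1}K\in\supp(h)$, so that $|\F|\ll K^2$. Writing an integer as the product of a squarefree and a squarefull number, we see that
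\begin{equation}\label{elementary}
\sum_{c\le C}\ \prod_{\ell\,\|\,c}\ell^{-\frac12}\ll C^{\frac12+\eps}.
\end{equation}
We begin with a large sieve inequality. A similar one for Maass forms is due to Young \cite{Yo}.

\begin{lemma}\label{lem sieve}
For $N\le K^2$ and any complex numbers $\alpha_n$,
\[
\sum_{f\in\F}\Big|\sum_{n\le N}\alpha_n\lambda_f(n^2)\Big|^2\ll K^\eps(K^2+KN)\sum_{n\le N}|\alpha_n|^2.
\]
\end{lemma}

\begin{proof}
We first bound the operator norm of the matrix
\[
\mathcal K_c(m,n):=S(m^2,n^2;c)e\Big(\frac{2mn}c\Big)=\sideset{}{^*}\sum_{x\bmod c}e\Big(\frac{m^2x+n^2\bar x+2mn}c\Big)\qquad(m,n\in\Z/c\Z).
\]
Let $c_2$ be the squarefull part of $c$. By the Chinese remainder theorem, $\mathcal K_c$ is a tensor product of matrices of the same shape, to the moduli $c_2$ and $\ell\,\|\,c$. In each factor the numerator of the phase is multiplied by a unit $b$.

By Weil's bound, the sum of the squared entries of the factor modulo $c_2$ is at most
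\[
\tau(c_2)^2c_2\sum_{m,n\bmod c_2}(m^2,n^2,c_2)\le\tau(c_2)^3c_2^3.
\]
In the factor modulo $\ell$, the entries with $\ell\nmid mn$ equal $\sqrt\ell F_{1,\ell}(bmn)$. This block has norm $\sqrt\ell(\ell-1)\max_\chi|\widehat F_{1,\ell}(\chi)|$, which is at most $\ell$ by \eqref{unram} and \eqref{ram}. The remaining entries equal $-1$, except for one that equals $\ell-1$, so they form a matrix of norm at most $\ell$. Thus
\[
\|\mathcal K_c\|\ll c^{\frac32+\eps}\prod_{\ell\,\|\,c}\ell^{-\frac12}.
\]
If $m,n$ run over the integers up to $N$ instead, the norm is at most $(1+N/c)\|\mathcal K_c\|$.

We may assume that $\alpha$ is supported on $(N/2,N]$ and that $\sum|\alpha_n|^2=1$. Choose a non-negative $h_1\in C_c^\infty(\R_{>0})$ equal to $1$ on $\supp(h)$. The sum to be bounded is
\[
\ll K^{2+\eps}\sum_{m,n}\alpha_m\bar\alpha_n\av{\Delta_k(m^2,n^2)}_{h_1}.
\]
We apply Lemma \ref{lem one} to the sum over $m,n$. The diagonal gives $O(1)$. The error term gives $O(N^{3+\eps}K^{-5})=O(NK^{-1+\eps})$. The sum over $c$ may be truncated at $C:=K^\eps N^2/X\le K^\eps N$. We separate $m$ and $n$ by \eqref{mellin} on the line $\Re(s)=\eps$. By \eqref{elementary}, the sum over $c$ then contributes
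\[
\ll\frac{K^\eps}N\sum_{c\le C}\frac1{\sqrt c}\Big(1+\frac Nc\Big)\|\mathcal K_c\|\ll K^\eps\sqrt C\ll NK^{-1+\eps}.\qedhere
\]
\end{proof}

In the rest of this section we keep $\eps$ fixed. For $f\in\F$, let $\beta_f$ be the least number $\beta\ge\frac34$ such that $L(s,\sym f)\ne0$ for $\Re(s)>\beta$ and $|\Im(s)|\le K^\eps$. Write
\[
L(s,\sym f)=\sum_n\lambda_{\sym f}(n)n^{-s},\qquad\frac1{L(s,\sym f)}=\sum_n\mu_f(n)n^{-s}.
\]
The Euler factor of the second series is $1-\lambda_f(p^2)p^{-s}+\lambda_f(p^2)p^{-2s}-p^{-3s}$. Hence
\begin{equation}\label{mu}
\mu_f(n)=\sum_{ab^2d^3=n}\mu(abd)\mu(b)\lambda_f(a^2b^2).
\end{equation}
The following estimate is proved by the standard zero-detection method; see \cite{Yin} for another zero-density estimate in this family.

\begin{lemma}\label{lem density}
Uniformly for $\frac34\le\beta\le1$, we have $\#\{f\in\F:\beta_f\ge\beta\}\ll K^{5-4\beta+O(\eps)}$.
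\end{lemma}

\begin{proof}
Suppose that $b_f(n)=\sum_{d\mid n}\xi(d,n)\mu_f(d)\lambda_{\sym f}(n/d)$, where the numbers $\xi(d,n)\ll1$ do not depend on $f$. We claim that
\begin{equation}\label{meanvalue}
\sum_{f\in\F}\Big|\sum_{n\le N}b_f(n)\Big|^2\ll K^\eps N(K^2+KN)\qquad(N\le K^2).
\end{equation}
To see this, write $n=ar$ with $a$ squarefree, $r$ squarefull and $(a,r)=1$. Then
\[
b_f(ar)=\sum_{d_2\mid r}\mu_f(d_2)\lambda_{\sym f}(r/d_2)\cdot\lambda_f(a^2)\sum_{d_1\mid a}\mu(d_1)\xi(d_1d_2,ar).
\]
We bound the first two factors by Deligne's theorem, and we apply Lemma \ref{lem sieve} to the sum over $a\le N/r$. Since $\sum_{r\le N}r^{-1/2}\ll\log 2N$ over squarefull $r$, Minkowski's inequality gives \eqref{meanvalue}.

The lemma is trivial for $\beta=\frac34$. For $\beta>\frac34$, each form being counted has a zero $\rho$ with $\Re(\rho)\ge\beta$ and $|\Im(\rho)|\le K^\eps$. Let $M_f(s):=\sum_{n\le K}\mu_f(n)n^{-s}$, and write $L(s,\sym f)M_f(s)=1+\sum_{n>K}c_f(n)n^{-s}$. Fix a smooth function $w$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. The zero at $\rho$ cancels the pole of $\M w(z)$ at $z=0$, so
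\[
1+\sum_{K<n\le X}\frac{c_f(n)}{n^\rho}w\Big(\frac nX\Big)=\frac1{2\pi i}\int_{(\frac12-\Re\rho)}L(\rho+z,\sym f)M_f(\rho+z)\M w(z)X^zdz.
\]
By the convexity bound $L(\frac12+it,\sym f)\ll K^{1/2+\eps}(1+|t|)$, we deduce that
\[
1\ll\Big|\sum_{K<n\le X}\frac{c_f(n)}{n^\rho}w\Big(\frac nX\Big)\Big|^2+X^{1-2\beta}K^{1+O(\eps)}\int_{|t|\le2K^\eps}|M_f(\tfrac12+it)|^2dt.
\]
We split both Dirichlet polynomials into dyadic ranges. In the first we remove the factor $n^{-\rho}$, which depends on $f$, by partial summation. Summing over $f$ and using \eqref{meanvalue}, we find that the number of forms is
\[
\ll K^{O(\eps)}\Big(\max_{K\le N\le X}KN^{2-2\beta}+X^{1-2\beta}K^3\Big)\ll K^{5-4\beta+O(\eps)}.\qedhere
\]
\end{proof}

We also need cancellation in the sum over $c$, on average over $n$.

\begin{lemma}\label{lem meansquare}
For $N,C\ge1$ and $|\xi_c|\le1$,
\[
\sum_{n\le N}\Big|\sum_{c\le C}\xi_cF_{1,c}(n)\Big|^2\ll(N+C^2)C^{1+\eps}.
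\]
\end{lemma}

\begin{proof}
The inner sum is a linear combination of exponentials $e(an/r)$ with $r\le C$. By the dual form of the additive large sieve \cite[Section 7.3]{IK} and Parseval's identity, the left-hand side is at most $N+C^2$ times the mean square of the inner sum over a period.

By \eqref{crt}, the mean of $F_{1,c}\overline{F_{1,c'}}$ is a product of local means. If $\ell\,\|\,cc'$, the local mean is that of $F_{1,\ell}$. It equals $\ell^{-1/2}$, since only $x=-1$ contributes. At the other primes we use the Cauchy--Schwarz inequality; by Weil's bound, the mean of $|F_{1,c}|^2$ is at most $\tau(c)^3$. So the mean of $F_{1,c}\overline{F_{1,c'}}$ is at most $(\tau(c)\tau(c'))^{3/2}\prod_{\ell\,\|\,cc'}\ell^{-1/2}$. We group the terms by the value of $cc'\le C^2$ and apply \eqref{elementary}.
\end{proof}

\begin{proposition}\label{prop negative}
We have $\big\langle\sum_{f\in B_k}\omega_f^2\big\rangle=\varpi_K+O(K^{-2+O(\eps)})$.
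\end{proposition}

\begin{proof}
Put $h_2(u):=h(u)/u$. By \eqref{omega}, we must show that
\begin{equation}\label{negative}
\Big\langle\sum_{f\in B_k}\frac{\omega_f}{L(1,\sym f)}\Big\rangle_{h_2}=\frac{\M h(0)}{\zeta(3)}+O(K^{-1+O(\eps)}).
\end{equation}
With $w$ as above, we have
\begin{equation}\label{approx}
\frac1{L(1,\sym f)}=\sum_n\frac{\mu_f(n)}nw\Big(\frac n{K^4}\Big)+O\big(K^{4(\beta_f-1)+O(\eps)}\big).
\end{equation}
This is trivial if $\beta_f>1-2\eps$, because the left-hand side and the sum are both $O(K^\eps)$. Otherwise, Littlewood's argument with the Borel--Carath\'eodory and three-circles theorems \cite[Theorem 14.2]{Ti} shows that $1/L(s,\sym f)\ll K^\eps$ for $\Re(s)\ge\beta_f+\eps$ and $|\Im(s)|\le\frac12K^\eps$. We write the sum as $\frac1{2\pi i}\int_{(\eps)}L(1+z,\sym f)^{-1}\M w(z)K^{4z}dz$. Moving the part with $|\Im(z)|\le\frac12K^\eps$ to $\Re(z)=\beta_f-1+\eps$ gives \eqref{approx}.

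By Lemma \ref{lem density}, the error in \eqref{approx} contributes to \eqref{negative} an amount
\[
\ll K^{-2+O(\eps)}\max_{\frac34\le\beta\le1}K^{5-4\beta}K^{4(\beta-1)}=K^{-1+O(\eps)}.
\]
In the sum over $n$ we insert \eqref{mu}. The terms with $ab=1$ give $\M h(0)/\zeta(3)+O(K^{-2})$. For squarefree $r=ab>1$ we have $\lambda_f(r^2)=\sum_{n\mid r}\mu(r/n)(\lambda_f(n)^2-1)$. Up to a negligible error, the other terms are therefore
\[
\ll K^\eps\sum_{n\le K^4}\frac{|\av{\Delta_k(n,n)-1}_{h_2}|}n.
\]
We apply Lemma \ref{lem one}, whose error term contributes $O(K^{-1+O(\eps)})$. In a range $N/2<n\le N$ we truncate the sum over $c$ at $C:=K^\eps N/X$, and we separate $n$ and $c$ by \eqref{mellin}. Since $N\le K^4$, we have $C^2\le K^{2\eps}N$. By Lemma \ref{lem meansquare} and the Cauchy--Schwarz inequality, this range contributes $\ll K^{O(\eps)}(C/N)^{1/2}=K^{-1+O(\eps)}$.
\end{proof}

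\begin{proposition}\label{prop diagonal}
If $\sigma<2$, then $\PP[E_0]=\PP[\varpi_K]+O(K^{\frac{\sigma-2}2+O(\eps)})$.
\end{proposition}

\begin{proof}
We write $\lambda_f(p)^2=1+\lambda_f(p^2)$. By Proposition \ref{prop negative}, the first term gives $\PP[\varpi_K]+O(K^{\sigma-2+O(\eps)})$.

For the second term, Lemma \ref{lem explicit} with $j=1$ gives $\PP[\lambda_f(p^2)]=-D(\sym f;\phi)+O(1)$. Integration by parts shows that $\phi(\gamma\frac{\log X}{2\pi})\ll_AX^{\sigma|\Im\gamma|}(1+|\gamma|)^{-A}$. The zeros of height greater than $K^\eps$ are thus negligible, and $\PP[\lambda_f(p^2)]\ll X^{\sigma(\beta_f-1/2)}\log K$. By Lemma \ref{lem density},
\[
\Big\langle\sum_{f\in B_k}\omega_f^2\big|\PP[\lambda_f(p^2)]\big|\Big\rangle\ll K^{-3+O(\eps)}\max_{\frac34\le\beta\le1}K^{5-4\beta+\sigma(2\beta-1)}=K^{O(\eps)}\max_{\frac34\le\beta\le1}K^{(\sigma-2)(2\beta-1)}.
\]
The maximum is attained at $\beta=\frac34$.
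\end{proof}

\section{Evaluation of the transition term}\label{sec transition}

It remains to treat $\chi_0$, for which $Z_j(s,\chi_0)=\zeta(2s)A_j(s,\chi_0)$. Define
\[
\Psi_j(s):=-2s\,\zeta(2s)A_j(s,\chi_0)H_j(s,\chi_0)\M h(1-2s).
\]
This function is holomorphic in the strip $-\frac16<\Re(s)<\frac12$, and it decays rapidly on vertical lines there. We have $sH_j(s,\chi_0)\to1$ as $s\to0$, and $\zeta(0)=-\frac12$. Hence $\Psi_j(0)=1$. The transition term is
\[
\mathcal T_j:=\frac1{2\pi i}\int_{(\frac14)}\Psi_j(s)X^{-s}\phi\Big(\frac{s\log X}{2\pi i}\Big)\frac{ds}s.
\]

\begin{lemma}\label{lem transition}
The character $\chi_0$ contributes $-\mathcal T_1+O(K^{-1/4+\eps})$ to the sum in Lemma \ref{lem decomposition} if $j=1$, and $\PP[\varpi_K]-\mathcal T_2+O(K^{-1/4+\eps})$ if $j=2$. Moreover, for every $N\ge1$,
\[
\mathcal T_j=\int_1^\infty\widehat\phi+\sum_{1\le n\le N}\frac{S_{j,n}\widehat\phi^{(n-1)}(1)}{(\log K)^n}+O_N\Big(\frac1{(\log K)^{N+1}}\Big),
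\]
where
\begin{equation}\label{S}
S_{j,n}:=\frac{(-1)^{n-1}\Psi_j^{(n)}(0)}{2^n\,n!}.
\end{equation}
\end{lemma}

\begin{proof}
We move the contour in \eqref{m} to $\Re(s)=\frac14$. For $j=1$, the pole of $\zeta(2s)$ is cancelled by the zero of $H_1(s,\chi_0)$ at $s=\frac12$. For $j=2$ we have $A_2(\frac12,\chi_0)=1/\zeta(3)$ and $H_2(\frac12,\chi_0)=4\pi^2$. So at $y=p/X$ the residue is $\varpi_K\sqrt p$, and it contributes $\PP[\varpi_K]$. In both cases the remaining integral is $-\frac12U(\log y)$, where
\[
U(v):=\frac1{2\pi i}\int_{(\frac14)}\Psi_j(s)e^{sv}\frac{ds}s.
\]
For $v>0$ we may move the contour further, to $\Re(s)=-\frac17$. This shows that
\[
|U(v)|+|U'(v)|\ll\min(1,e^{v/4}),\qquad U_0(v):=U(v)-\mathbf 1_{v>0}\ll e^{-|v|/7}.
\]
By \eqref{QRH} we have $\sum_{p\le x}\log p=x+O(x^{7/8+\eps})$. Partial summation therefore gives
\[
\sum_p\frac{\log p}{p\log X}\widehat\phi\Big(\frac{\log p}{\log X}\Big)U\Big(\log\frac pX\Big)=\int_\R\widehat\phi(u)U\big((u-1)\log X\big)du+O(X^{-\frac18+\eps}).
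\]
The integral equals $\mathcal T_j$, because $\int\widehat\phi(u)X^{us}du=\phi(\frac{s\log X}{2\pi i})$. This proves the first assertion.

For the second, we write
\[
\mathcal T_j=\int_1^\infty\widehat\phi+\frac1{\log X}\int_\R\widehat\phi\Big(1+\frac v{\log X}\Big)U_0(v)\,dv.
\]
By Laplace inversion, $\int_\R U_0(v)e^{-sv}dv=(\Psi_j(s)-1)/s$ for $0<\Re(s)<\frac17$, and hence near $s=0$. Comparing Taylor coefficients, we get
\[
\int_\R\frac{v^{n-1}}{(n-1)!}U_0(v)\,dv=\frac{(-1)^{n-1}\Psi_j^{(n)}(0)}{n!}.
\]
It remains to apply Taylor's formula to $\widehat\phi$ at $1$.
\end{proof}

\begin{theorem}\label{thm final}
Let $j\in\{1,2\}$, and let $\phi$ be an even Schwartz function with $\supp(\widehat\phi)\subset[-\sigma,\sigma]$, where $1\le\sigma<\sigma_j$. Then
\[
\mathscr D_j(\phi;K)=\mathcal A_j+\mathcal T_j+O\Big(K^{-\frac1{24}+\eps}+K^{-\frac2{3j}(\sigma_j-\sigma)+\eps}\Big).
\]
\end{theorem}

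\begin{proof}
We combine Lemmas \ref{lem reduction}, \ref{lem decomposition} and \ref{lem transition} with Proposition \ref{prop nonprincipal}. For $j=2$ we also use Proposition \ref{prop diagonal}, and the two terms $\PP[\varpi_K]$ cancel. This gives $\Omega_j\mathscr D_j=\mathcal A_j+\mathcal T_j+O(\mathcal E_j)$. The right-hand side is bounded and $\Omega_j=1+O(K^{-1+\eps})$, so the theorem follows.
\end{proof}

\begin{remark}
By the functional equation of $\zeta$,
\[
\frac{\Psi_j(s)X^{-s}}s=-2\,\zeta(1-2s)A_j(s,\chi_0)\,\frac{G_j(\frac12-s)}{G_j(\frac12+s)}\Big(\frac{2\pi}K\Big)^{2s}\M h(1-2s).
\]
The last three factors are, to leading order, the average of the quotient of gamma factors in the functional equation. Thus $\mathcal T_j$ has the form of the dual term in the recipe of the Ratios Conjecture \cite{CFZ,CS}.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm RS} and \ref{thm sym}]
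We expand \eqref{Aj} in descending powers of $\log K$. By \cite[Lemma 4.1]{DFS}, a consequence of the prime number theorem, there are absolute constants $c_n$ such that
\[
2\sum_p\frac1p\widehat\phi\Big(\frac{2\log p}{\log X}\Big)\frac{\log p}{\log X}=\frac{\phi(0)}2+\sum_{1\le n\le N}\frac{c_n\widehat\phi^{(n-1)}(0)}{(\log X)^n}+O_N\Big(\frac1{(\log X)^{N+1}}\Big).
\]
The sum over $\nu\ge3$ converges absolutely, and there we apply Taylor's formula to $\widehat\phi$ at $0$. In the integral we apply Taylor's formula to $G_j'/G_j$ at $\frac12$, and we use that $\int(2\pi it)^n\phi(t)\,dt=\widehat\phi^{(n)}(0)$ for even $\phi$. This yields
\[
\mathcal A_j=\widehat\phi(0)-\frac{\phi(0)}2+\sum_{1\le n\le N}\frac{R_{j,n}\widehat\phi^{(n-1)}(0)}{(\log K)^n}+O_N\Big(\frac1{(\log K)^{N+1}}\Big),
\]
with constants $R_{j,n}$ that do not depend on $\phi$. Finally,
\[
\widehat\phi(0)-\frac{\phi(0)}2+\int_1^\infty\widehat\phi=\widehat\phi(0)-\frac12\int_{-1}^1\widehat\phi=\int_\R\widehat\phi\cdot\widehat W(Sp).
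\]
Both theorems now follow from Theorem \ref{thm final} and Lemma \ref{lem transition}.
\end{proof}

\end{document}
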